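# Reverse Brascamp–Lieb Inequalities without Full Support, and Polynomial Same-Set Hitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ and $R$ be distributions on a finite product alphabet. We prove that $P^{\otimes n}(A\times B)\ge R^{\otimes n}(A\times B)^C$ holds for all rectangles, with $C$ independent of $n$, if and only if $P$ and $R$ have the same marginals and $R\ll P$. Taking $R$ to be diagonal settles the polynomial same-set hitting problem of Hązła, Holenstein and Mossel for all two-step distributions, where their general bound was triply exponentially small. Our exponent is linear in the alphabet size, and this order is optimal. Applications include multi-step processes and restricted differences in finite abelian groups. The proofs combine the coupling characterization of reverse Brascamp–Lieb inequalities with a rank bound over a truncated polynomial ring.

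## 1 Introduction

Let $\mathcal X,\mathcal Y$ be finite sets, and let $P$ be a distribution on $\mathcal X\times\mathcal Y$ with everywhere positive marginals $P_X,P_Y$. For nonnegative functions $f$ on $\mathcal X^n$ and $g$ on $\mathcal Y^n$, write
$$\langle f,g\rangle_P:=\mathbb E[f(X^n)g(Y^n)],\qquad (X^n,Y^n)\sim P^{\otimes n}.$$
A reverse Brascamp–Lieb (BL) inequality bounds this quantity from below by norms of $f$ and $g$. For indicator functions, its hypercontractive form reads
$$P^{\otimes n}(A\times B)\ge\big(P_X^{\otimes n}(A)\,P_Y^{\otimes n}(B)\big)^C,\tag{1}$$
with $C$ independent of $n$. On the binary cube, (1) was derived in [3] from Borell's inequality [2]. It was extended to every $P$ of full support in [4], and Yu [1] determined the sharp nonlinear tradeoff among the three probabilities.

Full support is necessary. If $P(a,b)=0$, then $\{x_1=a\}\times\{y_1=b\}$ is a null rectangle whose sides have constant measure. This paper is about the inequalities that survive when $P$ has zeros.

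### 1.1 Problem Formulation

Suppose that $\mathcal X=\mathcal Y=\Omega$ and $P_X=P_Y=\pi$. Hązła, Holenstein and Mossel [5] call $P$ *same-set hitting* if
$$\langle f,f\rangle_P\ge c(\alpha)>0$$
for all $n$ and all $f:\Omega^n\to[0,1]$ of mean $\alpha>0$. They call it *polynomially same-set hitting* if one can take $c(\alpha)=\alpha^C$. Their basic example has $X$ uniform on $\mathbb Z_3$ and $Y$ uniform on $\{X,X+1\}$.

They proved that $P$ is same-set hitting exactly when $P(x,x)>0$ for all $x$. Their general bound $c(\alpha)$ is triply exponentially small in $1/\alpha$. They obtained a polynomial bound for symmetric $P$ and left the nonsymmetric case open. To our knowledge, it has remained open.

This problem and (1) are instances of one question. Given a second distribution $R$ on $\mathcal X\times\mathcal Y$, define the *comparison exponent*
$$C^*(P,R):=\inf\big\{C\ge1:\ P^{\otimes n}(A\times B)\ge R^{\otimes n}(A\times B)^C\ \text{ for all }n,A,B\big\},$$
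with $\inf\emptyset=\infty$. When is it finite? The choice $R=P_X\otimes P_Y$ gives (1). The diagonal distribution $\Delta_\pi(x,y):=\pi(x)1\{x=y\}$ gives a two-set strengthening of polynomial same-set hitting.

### 1.2 Main Contributions

We answer this question for all $P$ and $R$ (Theorem 2) and deduce that every same-set hitting two-step distribution is polynomially same-set hitting (Theorem 3). In the basic example we obtain $c(\alpha)=\alpha^{11}$ for sets.

The framework is that of [1]. There, reverse BL inequalities are expressed through the minimum relative entropy over couplings with prescribed marginals, and type classes serve as extremal test sets. We use this correspondence to turn a lossy counting estimate into an exact functional inequality.

The single-letterization in [1] couples the conditional laws of $X_i$ and $Y_i$ one coordinate at a time. That step is unavailable here. Even when $X^n$ and $Y^n$ have the same law, their pasts differ, and the two conditional laws may have no coupling inside the support of $P$. We instead time-share over closed walks. This embeds a cube $\mathbb Z_k^m$ in the product space, where we apply a rank bound (Lemma 2).

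Both ingredients have predecessors.

- For $k=2$, Lemma 2 is essentially the forbidden-distance bound of Frankl and Wilson [6] and Frankl [7].
- Linear-algebraic bounds for subsets of $\mathbb Z_k^m$ avoiding *all* nonzero differences in $\{0,1\}^m$ are known from work on Sperner capacity [8, 9, 10]; see also [11]. We need to forbid differences of a single prescribed weight. Another recent refinement of the linear-algebraic method, for distance graphs, is [12].
- Averaging an existence theorem over random substructures goes back to Varnavides [13]. Fox and Lovász [14] used it to convert exponential bounds into polynomial ones.

### 1.3 Preliminaries and Notations

Logarithms are natural. We write $D(\cdot\|\cdot)$ for relative entropy, and $h(\cdot)$ and $d(\cdot\|\cdot)$ for binary entropy and binary relative entropy. We use the standard estimates
$$h(a)\le a\log\frac ea,\qquad d(a\|b)\ge\frac{(a-b)^2}{2\max\{a,b\}}.\tag{2}$$

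For distributions $\mu$ on $\mathcal X^n$ and $\nu$ on $\mathcal Y^n$, let $\mathcal C(\mu,\nu)$ be the set of their couplings. Following [1], put
$$\mathbb D(\mu,\nu\|P^{\otimes n}):=\min_{Q\in\mathcal C(\mu,\nu)}D(Q\|P^{\otimes n})\in[0,\infty].$$

On a finite alphabet $\mathcal Z$ there are at most $(N+1)^{|\mathcal Z|}$ types of length $N$. For any distribution $S$ on $\mathcal Z$, the type class $\mathcal T_T$ of a type $T$ satisfies [15]
$$(N+1)^{-|\mathcal Z|}e^{-ND(T\|S)}\le S^{\otimes N}(\mathcal T_T)\le e^{-ND(T\|S)}.\tag{3}$$

## 2 Reverse BL Inequalities: Two-Function Version

### 2.1 Information-Theoretic Characterizations

The comparison exponent has an entropic form and a functional form. The proof is in Appendix A.

**Proposition 1 (Information-Theoretic Characterizations).** *For $1\le C<\infty$, the following are equivalent.*

1. *For all $n,\mu,\nu$,*
$$\mathbb D(\mu,\nu\|P^{\otimes n})\le C\,\mathbb D(\mu,\nu\|R^{\otimes n}).\tag{4}$$
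2. *For all $n$ and all $f,g\ge0$,*
$$\langle f,g\rangle_P\ge\langle f^{1/C},g^{1/C}\rangle_R^{\,C}.\tag{5}$$
3. *For all $n,A,B$,*
$$P^{\otimes n}(A\times B)\ge R^{\otimes n}(A\times B)^C.\tag{6}$$

### 2.2 Comparison Exponents

Call a pair of distributions $(P',R)$ on $\mathcal X\times\mathcal Y$ *$k$-periodic* if there is a random sequence $(\xi(t),\eta(t))_{t\in\mathbb Z_k}$ such that, for every $t\in\mathbb Z_k$,
$$(\xi(t),\eta(t))\sim R,\qquad(\xi(t),\eta(t+1))\sim P'.$$

**Theorem 1 (Periodic Pairs).** *Let $k\ge2$ and $0<\gamma\le\frac12$. If $(P',R)$ is $k$-periodic and $P=\gamma R+(1-\gamma)P'$, then*
$$C^*(P,R)\le C_k(\gamma):=1+\frac{h(\gamma)}{d\big(\frac{1-\gamma}k\big\|\frac1k\big)}\le1+\frac{2k}\gamma\log\frac e\gamma .$$

The general case reduces to this one. The two theorems are proved in Appendices B and C.

**Theorem 2 (Comparison Exponents).** *We have $C^*(P,R)<\infty$ if and only if $P$ and $R$ have the same marginals and $R\ll P$. If the marginals agree, $P\ge\gamma R$ with $\gamma\in(0,1]$, and $s=\min\{|\mathcal X|,|\mathcal Y|\}$, then (4)–(6) hold with*
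$$C=C(s,\gamma):=1+\frac{12s}{\gamma^2}\log\frac{2e}\gamma .$$

Applying the theorem in both directions gives the following.

**Corollary 1.** *If $P$ and $R$ have the same marginals and the same support, then there is $C<\infty$ such that, for all $n,A,B$,*
$$R^{\otimes n}(A\times B)^{C}\le P^{\otimes n}(A\times B)\le R^{\otimes n}(A\times B)^{1/C}.$$

Thus, up to a fixed power, the probabilities of all rectangles in all dimensions are determined by the marginals and the support.

## 3 Reverse BL Inequalities: Single-Function Version

Let $P$ be a distribution on $\Omega\times\Omega$ with both marginals equal to $\pi>0$. Its *holding probability* is $\gamma:=\min_xP(x,x)/\pi(x)$.

**Theorem 3 (Polynomial Same-Set Hitting).** *Suppose that $\gamma>0$, and let $C=C(|\Omega|,\gamma)$. The following hold for every $n$.*

1. *Every distribution $\nu$ on $\Omega^n$ has a self-coupling $Q\in\mathcal C(\nu,\nu)$ with $D(Q\|P^{\otimes n})\le C\,D(\nu\|\pi^{\otimes n})$.*
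2. *For all $f,g\ge0$, we have $\langle f,g\rangle_P\ge\big(\mathbb E_{\pi^{\otimes n}}[(fg)^{1/C}]\big)^C$. In particular, $P^{\otimes n}(A\times B)\ge\pi^{\otimes n}(A\cap B)^C$.*
3. *If $f:\Omega^n\to[0,1]$ has mean $\alpha$, then $\langle f,f\rangle_P\ge\alpha^C$.*

*Proof.* Apply Theorem 2 with $R=\Delta_\pi$. Since $\mathbb D(\nu,\nu\|\Delta_\pi^{\otimes n})=D(\nu\|\pi^{\otimes n})$, Statement 1 follows from (4). Statement 2 is (5). For Statement 3, take $g=f$ and note that $f^{2/C}\ge f$, because $C\ge2$. ∎

The hypothesis cannot be weakened. If $P(a,a)=0$, then $A=\{x_1=a\}$ has measure $\pi(a)$ and $P^{\otimes n}(A\times A)=0$.

## 4 Applications

### 4.1 Multi-Step Processes

Let $(Z^1,\dots,Z^\ell)$ be a random element of $\Omega^\ell$ with all marginals equal to $\pi$. Let $X^1,\dots,X^\ell\in\Omega^n$ be random vectors whose coordinate tuples $(X_i^1,\dots,X_i^\ell)$ are independent copies of it. No Markov property is assumed in the next result.

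**Corollary 2.** *Suppose that for each $j\ge2$ there is an index $r(j)<j$ with*
$$\mathbb P\big(Z^j=Z^{r(j)}\mid Z^1,\dots,Z^{j-1}\big)\ge\gamma>0\quad\text{a.s.}$$
*Then, with $C=C(|\Omega|,\gamma)$, every $A\subseteq\Omega^n$ satisfies*
$$\mathbb P(X^1,\dots,X^\ell\in A)\ge\pi^{\otimes n}(A)^{C^{\ell-1}}.$$

*Proof.* Fix $j\ge 2$ and put $U=(Z^1,\dots,Z^{j-1})$. Let $P$ be the law of $(U,Z^j)$ and $R$ the law of $(U,Z^{r(j)})$. They have the same marginals, and $P\ge\gamma R$. Applying (6) to the rectangle $A^{j-1}\times A$ gives
$$\mathbb P(X^1,\dots,X^j\in A)\ge\mathbb P(X^1,\dots,X^{j-1}\in A)^C.$$
Induction on $j$ completes the proof. ∎

For Markov chains, the chain rule gives an exponent that is linear in the number of steps.

**Corollary 3.** *Let $(Z^j)$ be a stationary Markov chain whose two-step law $P$ has holding probability $\gamma>0$. Then, with $C=C(|\Omega|,\gamma)$,*
$$\mathbb P(X^1,\dots,X^\ell\in A)\ge\pi^{\otimes n}(A)^{1+(\ell-1)(C-1)}.$$

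*Proof.* Assume $A\ne\emptyset$. Let $\nu=\pi^{\otimes n}(\cdot\mid A)$ and $K=D(\nu\|\pi^{\otimes n})=-\log\pi^{\otimes n}(A)$. Take the self-coupling $Q$ from Theorem 3. By the chain rule,
$$D\big(Q_{Y^n|X^n}\big\|P_{Y|X}^{\otimes n}\big|\nu\big)\le(C-1)K.$$
The stationary chain with two-step law $Q$ stays in $A$. Over $\ell$ steps, its relative entropy with respect to the original chain is at most $K+(\ell-1)(C-1)K$. By data processing, this relative entropy is at least $-\log\mathbb P(X^1,\dots,X^\ell\in A)$. ∎

### 4.2 Restricted Differences

**Corollary 4.** *Let $G$ be a finite abelian group of exponent $k$, and let $E\subseteq G$ with $0\in E$ and $|E|\ge2$. If $A\subseteq G^n$ has density $\alpha$, then*
$$\big|\{(x,v)\in G^n\times E^n:\ x,\,x+v\in A\}\big|\ge\alpha^{C}\,|G|^n|E|^n,$$
*where $C=C_k(1/|E|)\le1+2k|E|\log(e|E|)$.*

*Proof.* Let $u$ and $w$ be independent and uniform on $G$ and $E\setminus\{0\}$. Let $P'$ be the law of $(u,u+w)$ and $R$ the law of $(u,u)$. The sequence $\xi(t)=\eta(t)=u+tw$ shows that $(P',R)$ is $k$-periodic. Apply Theorem 1 with $\gamma=1/|E|$. ∎

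For $G=\mathbb Z_3$ and $E=\{0,1\}$, the basic example of [5], the exponent is
$$1+\frac{\log2}{d(\frac16\|\frac13)}=10.84\ldots<11.$$

## 5 Examples: Directed Cycles

Let $k\ge2$ and $0<\gamma\le\frac12$, and let $\pi$ be uniform on $\mathbb Z_k$. Let $P$ be the law of $(X,Y)$, where $X\sim\pi$ and, independently, $Y-X$ equals $0$ with probability $\gamma$ and $1$ otherwise.

**Proposition 2.** *For this distribution,*
$$\frac{k-1}{16\gamma}\le C^*(P,\Delta_\pi)\le1+\frac{2k}\gamma\log\frac e\gamma .$$
*The lower bound remains valid if only rectangles with $A=B$ are allowed.*

*Proof.* The upper bound is Theorem 1. For the lower bound, let $\nu(0)=(1-2\gamma)/k$, and spread the remaining mass uniformly over the other points. Then
$$D(\nu\|\pi)\le\chi^2(\nu\|\pi)=\frac{4\gamma^2}{k-1}.$$
A self-coupling $Q\ll P$ of $\nu$ gives the same mass to every arc $(x,x+1)$, since its marginals agree. That mass is at most $\nu(0)$, so $Q(X=Y)\ge2\gamma$. Data processing and (2) yield
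$$\mathbb D(\nu,\nu\|P)\ge d(2\gamma\|\gamma)\ge\gamma/4.$$
Now apply Lemma 1 below to the diagonal coupling of $\nu$, for which $A_N=B_N$. If (6) holds whenever $A=B$, then $\mathbb D(\nu,\nu\|P)\le C\,D(\nu\|\pi)$, and hence $C\ge(k-1)/(16\gamma)$. ∎

The linear dependence on the alphabet size in Theorems 2 and 3 is therefore optimal. By contrast, if $P$ is symmetric with holding probability at least $\frac12$, its Markov operator is positive semidefinite, and the same-set exponent $2$ suffices on every alphabet.

## 6 Remaining Questions

For fixed $\gamma$, the worst-case exponent has order $s$. For fixed $s$, it lies between constant multiples of $\gamma^{-1}$ and $\gamma^{-1}\log(e/\gamma)$, by Proposition 2 and Remark 1 in Appendix C. We have not determined the optimal joint dependence on $s$ and $\gamma$.

We also do not settle polynomial hitting for general distributions with three or more steps. For example, mix the uniform distribution on constant $\ell$-tuples in $[q]^\ell$ with the uniform distribution on tuples of distinct symbols. A polynomial bound for this mixture would imply that subsets of $[q]^n$ without an $\ell$-sunflower have exponentially small density. For $\ell=3$ that conclusion is a theorem of Naslund and Sawin [16]. Corollary 2 does not cover such mixtures when $\ell\ge 3$.

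## Appendix A. Proof of Proposition 1

We first record the type-class construction, as in the tightness arguments of [1].

**Lemma 1.** *Let $Q\in\mathcal C(\mu,\nu)$ with $Q\ll R^{\otimes n}$. There are sets $A_N\subseteq\mathcal X^{nN}$ and $B_N\subseteq\mathcal Y^{nN}$ such that*
$$\liminf_{N\to\infty}\frac1N\log R^{\otimes nN}(A_N\times B_N)\ge-D(Q\|R^{\otimes n}),\tag{7}$$
$$\limsup_{N\to\infty}\frac1N\log P^{\otimes nN}(A_N\times B_N)\le-\mathbb D(\mu,\nu\|P^{\otimes n}).\tag{8}$$
*If $\mathcal X=\mathcal Y$ and $Q$ is supported on the diagonal, one can take $A_N=B_N$.*

*Proof.* Regard $\mathcal X^n\times\mathcal Y^n$ as the alphabet. Choose types $Q_N\to Q$ of length $N$ with $Q_N\ll Q$. Let $\mu_N,\nu_N$ be their marginals, and let $A_N,B_N$ be the type classes of $\mu_N,\nu_N$. If $Q$ is diagonal, then $\mu_N=\nu_N$.

The rectangle $A_N\times B_N$ contains $\mathcal T_{Q_N}$, so (3) gives (7). It is also the union of the classes of all types in $\mathcal C(\mu_N,\nu_N)$. Hence
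$$P^{\otimes nN}(A_N\times B_N)\le(N+1)^{|\mathcal X|^n|\mathcal Y|^n}\,e^{-N\,\mathbb D(\mu_N,\nu_N\|P^{\otimes n})}.$$
Every limit point of the optimal couplings of $(\mu_N,\nu_N)$ lies in $\mathcal C(\mu,\nu)$. By compactness and lower semicontinuity of relative entropy,
$$\liminf_N\mathbb D(\mu_N,\nu_N\|P^{\otimes n})\ge\mathbb D(\mu,\nu\|P^{\otimes n}).$$
This proves (8). ∎

*Statement 1 implies Statement 2.* We may assume $Z:=\langle f^{1/C},g^{1/C}\rangle_R>0$. Define
$$Q(x,y):=\frac{R^{\otimes n}(x,y)\,(f(x)g(y))^{1/C}}Z,$$
and let $\mu,\nu$ be its marginals. Then
$$C\,D(Q\|R^{\otimes n})=\mathbb E_\mu\log f+\mathbb E_\nu\log g-C\log Z.$$
By (4), some $Q'\in\mathcal C(\mu,\nu)$ has $D(Q'\|P^{\otimes n})\le C\,D(Q\|R^{\otimes n})$. Jensen's inequality gives
$$\log\langle f,g\rangle_P\ge\mathbb E_\mu\log f+\mathbb E_\nu\log g-D(Q'\|P^{\otimes n})\ge C\log Z.$$

*Statement 2 implies Statement 3.* Take $f=1_A$ and $g=1_B$.

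*Statement 3 implies Statement 1.* We may assume $\mathbb D(\mu,\nu\|R^{\otimes n})<\infty$. Apply Lemma 1 to a coupling attaining this minimum, and apply (6) to $A_N\times B_N$. Then (7) and (8) give (4). ∎

## Appendix B. Proof of Theorem 1

The proof has three parts: a rank bound on $\mathbb Z_k^m$, a one-shot bound in arbitrary dimension, and a passage to relative entropies.

### B.1 Rank Bound

Let $p$ be a prime and $m$ an integer with $kp\le m<2kp$. An *arc* of $\mathbb Z_k^m$ is a pair $(t,t+1_S)$, where $S\subseteq[m]$ and $|S|=kp$. There are $k^m\binom m{kp}$ arcs. Put
$$\beta:=kp\cdot\mathbb P\big(\mathrm{Bin}(m,1/k)<p\big).$$

**Lemma 2.** *If $F\subseteq\mathbb Z_k^m$ contains no arc, then $|F|\le\beta k^m$.*

*Proof.* We work in the ring $\mathsf A:=\mathbb F_p[z]/(z^{kp}-1)$. It has dimension $kp$ over $\mathbb F_p$, and in it
$$(1-z^k)^p=1-z^{kp}=0.\tag{9}$$
Let $\lambda:\mathsf A\to\mathbb F_p$ extract the coefficient of $1$ in the basis $1,z,\dots,z^{kp-1}$.

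Let $M$ be the $k\times k$ matrix over $\mathsf A$, indexed by $\mathbb Z_k$, with $M(a,a)=1$, $M(a,a+1)=-z$, and all other entries zero. Then $M^{\otimes m}(t,t')=(-z)^{|S|}$ if $t'=t+1_S$ for some $S\subseteq[m]$, and $M^{\otimes m}(t,t')=0$ otherwise.

Define a matrix over $\mathbb F_p$ by
$$H(t,t'):=\lambda\big(M^{\otimes m}(t,t')\big).$$
Since $m<2kp$, we have $\lambda(z^{|S|})\ne0$ only for $|S|\in\{0,kp\}$. Thus $H$ equals $1$ on the diagonal, and its other nonzero entries correspond to arcs. Its restriction to $F\times F$ is the identity, so
$$|F|\le\operatorname{rank}H.$$

To bound the rank, index rows and columns by $0,\dots,k-1$ and factor
$$M=L\,\operatorname{diag}(1,\dots,1,1-z^k)\,V.\tag{10}$$
Here $V$ has rows $e_a-ze_{a+1}$ for $a\le k-2$ and last row $e_{k-1}$. The matrix $L$ agrees with the identity except in its last row, which is $(-z,-z^2,\dots,-z^{k-1},1)$. The first $k-1$ rows of (10) are immediate. The last row of the product telescopes:
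$$-\sum_{a=0}^{k-2}z^{a+1}(e_a-ze_{a+1})+(1-z^k)e_{k-1}=e_{k-1}-ze_0 .$$

For $u\in\{0,\dots,k-1\}^m$, let $j(u)$ be the number of coordinates equal to $k-1$. Taking tensor powers in (10) gives
$$M^{\otimes m}(t,t')=\sum_uL^{\otimes m}(t,u)\,(1-z^k)^{j(u)}\,V^{\otimes m}(u,t').$$
By (9), the terms with $j(u)\ge p$ vanish. There remain $k^m\,\mathbb P(\mathrm{Bin}(m,1/k)<p)$ terms, each of the form $a(t)b(t')$ with $a(t),b(t')\in\mathsf A$.

The map $(a,b)\mapsto\lambda(ab)$ is an $\mathbb F_p$-bilinear form on a space of dimension $kp$. Each remaining term therefore contributes a matrix of rank at most $kp$ to $H$. Hence $\operatorname{rank}H\le\beta k^m$. ∎

For an arbitrary $F\subseteq\mathbb Z_k^m$, the points of $F$ having no outgoing arc into $F$ form a set with no arc. By Lemma 2,
$$\#\{\text{arcs contained in }F\}\ge|F|-\beta k^m.\tag{11}$$

### B.2 One-Shot Bound

For a prime $p$, now set
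$$m:=\Big\lceil\frac{kp}{1-\gamma}\Big\rceil-1.\tag{12}$$
Then $kp\le m<kp/(1-\gamma)\le2kp$.

**Lemma 3.** *Under the hypotheses of Theorem 1, for all $n,A,B$,*
$$P^{\otimes n}(A\times B)\ge\binom m{kp}^{-1}\big(R^{\otimes n}(A\times B)-\beta\big).\tag{13}$$

*Proof.* Let $(\xi_i,\eta_i)$, $i\in[n]$, be independent copies of the sequence in the definition of periodicity. Independently, choose i.i.d. labels $J_i\in\{0,1,\dots,m\}$ with
$$\mathbb P(J_i=j)=\frac{1-\gamma}{kp}\quad(1\le j\le m),$$
and with the remaining mass on $0$. This is possible because $m<kp/(1-\gamma)$.

For $t\in\mathbb Z_k^m$, put $t_0:=0$ and define
$$X(t):=\big(\xi_i(t_{J_i})\big)_{i\in[n]},\qquad Y(t):=\big(\eta_i(t_{J_i})\big)_{i\in[n]}.$$
For each fixed $t$, we have $(X(t),Y(t))\sim R^{\otimes n}$.

Next fix an arc $(t,t')$ with $t'=t+1_S$. Given $J_i$, the pair $(X_i(t),Y_i(t'))$ has law $P'$ if $J_i\in S$ and law $R$ otherwise. Since $\mathbb P(J_i\in S)=1-\gamma$ and the coordinates are independent,
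$$(X(t),Y(t'))\sim P^{\otimes n}.$$

Consider the random set
$$F:=\{t:\ X(t)\in A,\ Y(t)\in B\}.$$
Its expected size is $k^mR^{\otimes n}(A\times B)$. If an arc $(t,t')$ lies in $F$, then $X(t)\in A$ and $Y(t')\in B$. The expected number of arcs in $F$ is therefore at most $k^m\binom m{kp}P^{\otimes n}(A\times B)$. Taking expectations in (11) proves (13). ∎

### B.3 Passage to Relative Entropies

Write $d_*:=d\big(\frac{1-\gamma}k\big\|\frac1k\big)>0$. Fix $n,\mu,\nu$, a coupling $Q\in\mathcal C(\mu,\nu)$ with $K:=D(Q\|R^{\otimes n})<\infty$, and a number $K'>K$. Let $A_N,B_N$ be given by Lemma 1.

Let $p$ be the least prime exceeding $(1-\gamma)NK'/(kd_*)$, and define $m$ by (12). By the prime number theorem, as $N\to\infty$,
$$\frac mN\to\frac{K'}{d_*},\qquad\frac{kp}m\to1-\gamma .$$
The Chernoff bound and the entropy bound for binomial coefficients give
$$\beta\le kp\,e^{-m\,d(p/m\,\|\,1/k)}=e^{-NK'+o(N)},\qquad\binom m{kp}\le e^{NK'h(\gamma)/d_*+o(N)}.$$

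By (7), $R^{\otimes nN}(A_N\times B_N)\ge e^{-NK-o(N)}$, which exceeds $2\beta$ for large $N$. Lemma 3, applied in dimension $nN$, yields
$$P^{\otimes nN}(A_N\times B_N)\ge\exp\Big(-N\Big[K+\frac{K'h(\gamma)}{d_*}\Big]-o(N)\Big).$$
Comparing with (8), we obtain
$$\mathbb D(\mu,\nu\|P^{\otimes n})\le K+\frac{K'h(\gamma)}{d_*}.$$

Let $K'\downarrow K$ and minimize over $Q$. This proves (4) with $C=C_k(\gamma)$, and Proposition 1 gives $C^*(P,R)\le C_k(\gamma)$. The second inequality of the theorem follows from (2), which gives $d_*\ge\gamma^2/(2k)$. ∎

## Appendix C. Proof of Theorem 2

### C.1 Necessity

Suppose that (4) holds with $C<\infty$, and take $n=1$. For $(\mu,\nu)=(R_X,R_Y)$, the right side vanishes. Hence $P\in\mathcal C(R_X,R_Y)$. For point masses at $x$ and $y$, (4) reads $-\log P(x,y)\le-C\log R(x,y)$. Hence $R\ll P$.

### C.2 Sufficiency

Since the alphabets are finite, $R\ll P$ implies $P\ge\gamma R$ for some $\gamma\in(0,1]$. If $\gamma=1$, then $P=R$ and there is nothing to prove. Otherwise write
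$$P=\gamma R+(1-\gamma)P_1,$$
where $P_1$ is a distribution with the same marginals as $R$.

*Decomposition into cycles.* On the disjoint union of $\mathcal X$ and $\mathcal Y$, give the arc $x\to y$ weight $P_1(x,y)$ and the arc $y\to x$ weight $R(x,y)$. Equality of the marginals says that these weights form a circulation. They are therefore a positive combination of simple directed cycles
$$c:\quad y_0\to x_0\to y_1\to x_1\to\dots\to x_{j-1}\to y_0,\qquad j=j_c\le s.$$
Let $R_c$ be uniform on the pairs $(x_a,y_a)$, and let $P_c$ be uniform on the pairs $(x_a,y_{a+1})$, where $a\in\mathbb Z_j$. For a suitable probability vector $(w_c)$,
$$R=\sum_cw_cR_c,\qquad P_1=\sum_cw_cP_c.\tag{14}$$

*A common period.* Put
$$k:=\Big\lceil\frac{2s}\gamma\Big\rceil\le\frac{3s}\gamma,\qquad\theta:=\frac{1-\gamma}{1-\gamma/2}\le1-\frac\gamma2 .$$
Draw a cycle $c$ from $(w_c)$; it serves as a time-sharing variable. Write $j=j_c$. Since
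$$j\lfloor k/j\rfloor>k-s\ge k(1-\gamma/2)\ge k\theta,$$
we can choose a random $\Lambda\in\{0,\,j\lfloor k/j\rfloor\}$ with $\mathbb E[\Lambda\mid c]=k\theta$.

Given $c$ and $\Lambda$, let $a_0$ be uniform on $\mathbb Z_j$, and set
$$a(t):=a_0+\min\{t,\Lambda\}\pmod j,\qquad0\le t\le k.$$
As $j$ divides $\Lambda$, we have $a(k)=a(0)$, so $a(\cdot)$ is a function on $\mathbb Z_k$. It advances by one at $\Lambda$ of its $k$ steps and holds at the others. Each $a(t)$ is uniform on $\mathbb Z_j$, conditionally on $c$ and $\Lambda$.

Let $\tau$ be independent and uniform on $\mathbb Z_k$, and define
$$(\xi(t),\eta(t)):=\big(x_{a(t+\tau)},\,y_{a(t+\tau)}\big).$$
Given $c$, the pair $(\xi(t),\eta(t))$ has law $R_c$, and $(\xi(t),\eta(t+1))$ has law $\theta P_c+(1-\theta)R_c$. By (14), the pair $(P',R)$ is $k$-periodic for
$$P':=\theta P_1+(1-\theta)R.$$

*Conclusion.* The choice of $\theta$ gives
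$$\frac\gamma2R+\Big(1-\frac\gamma2\Big)P'=\gamma R+(1-\gamma)P_1=P.$$
Theorem 1, with $\gamma/2$ in place of $\gamma$, yields
$$C^*(P,R)\le1+\frac{4k}\gamma\log\frac{2e}\gamma\le1+\frac{12s}{\gamma^2}\log\frac{2e}\gamma .$$
Proposition 1 then gives (4)–(6). ∎

**Remark 1.** If $s\ge2$ and $k=\operatorname{lcm}(1,\dots,s)$, every cycle length divides $k$. The same construction with $\Lambda=k$ shows that $(P_1,R)$ itself is $k$-periodic. For $\gamma\le\frac12$, Theorem 1 then gives $C^*(P,R)\le1+2k\gamma^{-1}\log(e/\gamma)$.
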